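\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Open problem}
\newcommand{\pf}{\noindent{Proof:\, }}
\newcommand{\vs}{\vspace{3mm}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}

\begin{document}

\title{On minimal $k$-factor-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph on $n$ vertices is $k$-factor-critical ($1\le k<n$) if the
deletion of any $k$ vertices leaves a graph with a perfect matching.
It is minimal if it loses this property whenever an edge is deleted.
In this paper we prove that every minimal $k$-factor-critical graph
has minimum degree $k+1$, which settles a conjecture of Favaron and
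Shi from 1998. If such a graph is $(k+1)$-connected, then at least
$(kn+2)/(2k+1)$ of its vertices have degree $k+1$. Finally, we prove
the conjecture of Lou and Yu that a minimal $q$-extendable graph on at
most $4q$ vertices has minimum degree $q+1$, $2q$ or $2q+1$.

\vspace{0.3cm}

\noindent {\em Keywords:} Perfect matching; $k$-factor-critical graph;
$q$-extendable graph; Minimum degree; Tutte's theorem

\noindent{\em AMS 2020 subject classification:} 05C70, 05C40, 05C07
\end{abstract}

\section{Introduction}

A graph $G$ on $n$ vertices is {\em $k$-factor-critical}, where
$1\le k<n$, if $G-X$ has a perfect matching for every set $X$ of $k$
vertices. For $k=1$ and $k=2$ these are the factor-critical and the
bicritical graphs, on which the decomposition theory of matchings is
built \cite{LP}. The general notion is due to Favaron \cite{F} and Yu
\cite{Y}.

A $k$-factor-critical graph $G$ is {\em minimal} if $G-e$ is not
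$k$-factor-critical for any edge $e$. The minimum degree of a
$k$-factor-critical graph satisfies $\delta(G)\ge k+1$. In 1998
Favaron and Shi \cite{FS} asked whether equality holds for every
minimal one, and verified this for $k=1,n-2,n-4$ and $n-6$. The
positive answer was stated as a conjecture in \cite{ZWL} and is known
as the Favaron--Shi conjecture. Guo and Zhang \cite{GZ1,GZ2} proved it
for $k=n-8$ and $k=n-10$. For $k=2$, Guo, Wu and Zhang \cite{GWZ}
found four vertices of degree three by means of the theory of minimal
bricks (see \cite{CLM,NT}). The conjecture was confirmed for claw-free
graphs by Guo, Li, Lu and Zhang \cite{GLLZ}, and for planar graphs by
Li, Lu and Zhang \cite{LLZ}. To our knowledge it has remained open for
each fixed $k\ge3$.

For $q\ge1$, a connected graph with at least $2q+2$ vertices is {\em
$q$-extendable} if it has a perfect matching and each of its matchings
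with $q$ edges lies in a perfect matching \cite{P}. Minimal
$q$-extendable graphs are defined as above. Lou \cite{L} showed that
the bipartite ones have minimum degree $q+1$. In 2004 Lou and Yu
\cite{LY} conjectured that a minimal $q$-extendable graph on $n\le4q$
vertices has minimum degree $q+1$, $2q$ or $2q+1$. Zhang, Wang and Lou
\cite{ZWL} showed that this would follow from the Favaron--Shi
conjecture except when $n=4q$. Recently Gan and Huang \cite{GH}
settled the cases $q=2$ and $q=3$.

Our approach resembles the argument by which Ye, Qi and Zhang
\cite[Theorem 2.2]{YQZ} showed that each hexagon of a fullerene graph
alternates with respect to some perfect matching. They take the set
given by Tutte's theorem when the matching is missing, use
connectivity to bound from below what its odd components send out, and
find that the count has no slack. We make such a count with neighbors
in place of edges, and for two Tutte sets at once, belonging to two
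edges with a common end. Two further ideas come from connectivity
theory. One is the comparison of the sizes of separated sides along a
cycle, as in Mader's theorem \cite{M2} on minimally connected graphs.
The other is the use of atoms, due to Watkins \cite{W} and Mader
\cite{M1}.

Here we prove both conjectures in full. We treat $(k+1)$-connected
graphs first, and show that in this case a minimal $k$-factor-critical
graph has at least $(kn+2)/(2k+1)$ vertices of degree $k+1$. Passing to
an atom then gives the Favaron--Shi conjecture (Theorem \ref{main}).
The last section proves the Lou--Yu conjecture, including the case
$n=4q$ (Theorem \ref{louyu}).

\section{Substructures of $k$-factor-critical graphs}

All graphs are finite and simple, $k\ge1$, and $n$ denotes the number
of vertices of $G$. A component is identified with its vertex set, and
$C_o(G)$ is the number of odd components of $G$. For $Y\subseteq V(G)$,
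let $N(Y)$ be the set of vertices outside $Y$ with a neighbor in $Y$.
For a family $\cU$ of vertex sets, $N(\cU)$ stands for
$N(\bigcup\cU)$, and $|\cU|$ is the number of members of $\cU$. For
Tutte's theorem and the Tutte--Berge formula we refer to \cite{LP}.

\begin{lemma}\cite{F,Y}\label{tutte}
A graph $G$ with $n\ge k+2$ and $n\equiv k\pmod 2$ is
$k$-factor-critical if and only if
\begin{equation}\label{eq1}
C_o(G-S)\le |S|-k
\end{equation}
for every $S\subseteq V(G)$ with $|S|\ge k$. Every
$k$-factor-critical graph is $k$-connected and has minimum degree at
least $k+1$.
\end{lemma}

When $n\equiv k\pmod 2$, the two sides of (\ref{eq1}) have the same
parity. So if (\ref{eq1}) fails, then it fails by at least two.

\subsection{Odd families}

Section 5 needs a slightly larger class of graphs. We call $G$ {\em
almost $k$-factor-critical} if $G$ is $k$-connected, $n\ge k+2$,
$n\equiv k\pmod 2$, and (\ref{eq1}) holds whenever $|S|\ge k+1$. By
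Lemma \ref{tutte}, this class contains all $k$-factor-critical graphs.

An {\em odd family} is a nonempty family of disjoint vertex sets of odd
size with no edge between any two of them. The members need not be
connected. If $\cU$ is an odd family and
$N(\cU)\subseteq S\subseteq V(G)\setminus\bigcup\cU$, then each member
contains an odd component of $G-S$, and so $C_o(G-S)\ge|\cU|$.

A vertex set is {\em rich} if each of its nonempty subsets $Y$
satisfies $|N(Y)|\ge k+1$. For example, in a $(k+1)$-connected graph
every set that misses at least $k+1$ vertices is rich.

\begin{lemma}\label{surplus}
Let $\cU$ be an odd family of an almost $k$-factor-critical graph.\\
{\upshape(1)} If $|N(\cU)|\ge k+1$, in particular if $\bigcup\cU$ is
rich, then $|N(\cU)|\ge|\cU|+k$.\\
{\upshape(2)} If $\bigcup\cU$ misses at least $k+1$ vertices, then
$|N(\cU)|\ge|\cU|+k-1$.
\end{lemma}

\pf For the first statement, apply (\ref{eq1}) to $S=N(\cU)$. For the
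second we may then assume $|N(\cU)|\le k$. Extend $N(\cU)$ to a set of
$k+1$ vertices outside $\bigcup\cU$. Inequality (\ref{eq1}) for this
set gives $|\cU|=1$, and $k$-connectivity gives $|N(\cU)|\ge k$. \qed

\subsection{Wings}

Let $ax$ be an edge of $G$. A {\em wing of $ax$ at $a$} is a triple
$(F,S,\cO)$, where $F$ and $S$ are disjoint subsets of
$V(G)\setminus\{a\}$ and $\cO$ is a set of components of $G[F]$, such
that
\begin{itemize}
\item[(W1)] $N(F)\subseteq S\cup\{a\}$, the only neighbor of $a$ in $F$
is $x$, and $x$ lies in a member of $\cO$;
\item[(W2)] $|S|=|\cO|+k-1$, and all members of $\cO$ are odd if
$|\cO|\ge2$;
\item[(W3)] $|N(\cU)\cap S|\ge\min\{|\cU|+k,\,|S|\}$ for every nonempty
$\cU\subseteq\cO$.
\end{itemize}
The minimum in (W3) equals $|\cU|+k$ if $\cU\ne\cO$, and $|\cU|+k-1$
if $\cU=\cO$. The set $F$ itself is also called a wing. Typically $S$
is a smallest Tutte set of $G-ax$, and $F$ consists of all components
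of $G-ax-S$ except the one containing $a$. The next theorem is the main
tool of the paper.

\begin{thm}\label{disjoint}
Let $G$ be almost $k$-factor-critical, let $ax_1$ and $ax_2$ be
distinct edges, and let $(F_i,S_i,\cO_i)$ be a wing of $ax_i$ at $a$
for $i=1,2$. If $F_1\cup F_2$ is rich, then $F_1\cap F_2=\emptyset$.
\end{thm}

\pf Throughout, $\{i,j\}=\{1,2\}$. Let $I:=S_1\cap S_2$. By (W1),
$x_i\notin F_j$, and $a$ has no neighbor in $F_1\cap F_2$.

\vs
{\em Claim 1.} If $|\cO_1|\ge2$ and $|\cO_2|\ge2$, then $|I|\le k-1$.

Suppose that $I$ contains a set $X$ of $k$ vertices. Assume first that
$G-X$ has a perfect matching $M$. Each member of $\cO_i$ is odd, so it
sends an edge of $M$ to $(S_i\cup\{a\})\setminus X$. This set has
exactly $|\cO_i|$ vertices. Hence $a$ is matched into $F_i$, that is,
$ax_i\in M$. This cannot hold for both values of $i$.

So $G-X$ has no perfect matching. By Tutte's theorem, (\ref{eq1})
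fails for some set containing $X$, and this set can only be $X$. Thus
$G-X$ has at least two odd components. Let $P$ be one that does not
contain $a$. Let $\cY$ consist of the members of $\cO_1$ inside $P$,
and let $\cU:=\cO_1\setminus\cY$. Then $\cU\ne\emptyset$, since
$x_1\notin P$. Moreover $N(\cY)\subseteq P\cup X$ and
$N(\cU)\cap P=\emptyset$. If $\cY\ne\emptyset$, then (W3) gives
$|S_1\cap P|\ge|\cY|$ and $|S_1\setminus P|\ge|\cU|+k$, contrary to
(W2). Hence $\cY=\emptyset$, and $\cO_1\cup\{P\}$ is an odd family. By
(W1) and (W3) its neighborhood is $S_1\cup\{a\}$, which has
$|\cO_1|+k$ vertices. This contradicts Lemma \ref{surplus}(1) and
proves Claim 1.

\vs
If $|\cO_i|=1$, then $|S_i|=k$. So $|I|\le k$ in every case.

Call a component of $G[F_i]$ {\em cut} if it meets $S_j$, {\em inner}
if it is contained in $F_j$, and {\em free} if it misses
$F_j\cup S_j$. Since $N(F_j)\subseteq S_j\cup\{a\}$, each component is
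of exactly one kind, and a free component has no neighbor in $F_j$.

An inner component $Y$ of $G[F_i]$ lies in a single component $Z$ of
$G[F_j]$, and $Z$ is cut. Indeed, otherwise $Z$ is also inner, so $Y=Z$
and $N(Y)\subseteq I$, although $Y$ is rich.

For a cut component $Z$ of $G[F_j]$, let $\cY(Z)$ be the set of members
of $\cO_i$ contained in $Z$, and put
$$d(Z):=|Z\cap S_i|-|\cY(Z)|.$$
Let $w(Z):=1$ if $Z\in\cO_j$, and $w(Z):=0$ otherwise. We have
$\cY(Z)\ne\cO_i$ because $x_i\notin Z$, and
$N(\cY(Z))\cap S_i\subseteq(Z\cap S_i)\cup I$. So (W3) gives
\begin{equation}\label{eq2}
d(Z)\ge k-|I|\qquad\text{if }\cY(Z)\ne\emptyset.
\end{equation}
If $\cY(Z)=\emptyset$, then clearly $d(Z)\ge1$.

\vs
{\em Claim 2.} If $G[F_1]$ and $G[F_2]$ together have at least two cut
components, then $d(Z)\ge1$ for each of them.

By (\ref{eq2}) it suffices to exclude $|I|=k$. In that case Claim 1
allows us to assume that $|\cO_1|=1$ and $S_1=I\subseteq S_2$. Then no
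component of $G[F_2]$ is cut. A component of $G[F_1]$ not containing
$x_1$ would have at most $|S_1|=k$ neighbors, so $G[F_1]$ is connected.
Hence there is at most one cut component, which proves Claim 2.

\vs
Let $\cU_i$ be the set of free members of $\cO_i$, and let
$B:=(S_1\cup S_2)\setminus(F_1\cup F_2)$. With sums taken over the cut
components of both $G[F_1]$ and $G[F_2]$, we have
\begin{align*}
|S_1|+|S_2|&=|B|+|I|+\sum_Z\bigl(d(Z)+|\cY(Z)|\bigr),\\
|\cO_1|+|\cO_2|&=|\cU_1|+|\cU_2|+\sum_Z\bigl(w(Z)+|\cY(Z)|\bigr).
\end{align*}
Put
$$\alpha:=|B|-|\cU_1|-|\cU_2|,\qquad
\beta:=|I|+\sum_Z\bigl(d(Z)-w(Z)\bigr).$$
Subtracting the second identity from the first and using (W2), we get
\begin{equation}\label{eq3}
\alpha+\beta=2k-2.
\end{equation}
Let $\varepsilon_i:=1$ if $\cU_i\ne\cO_i$ and $\varepsilon_i:=0$
otherwise, and let $\varepsilon:=\varepsilon_1+\varepsilon_2$. Note
that $w(Z)\le\varepsilon_j$ for every cut component $Z$ of $G[F_j]$.

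\vs
{\em Claim 3.} $\alpha\ge k-2+\varepsilon$.

If $\cU_i\ne\emptyset$, then $N(\cU_i)\cap S_i$ is a subset of $B$, and
by (W3) it has at least $|\cU_i|+k-1+\varepsilon_i$ vertices. If both
$\cU_1$ and $\cU_2$ are nonempty, these two subsets share at most
$|I|\le k$ vertices, and the claim follows. If only $\cU_i$ is
nonempty, then $\alpha\ge k-1+\varepsilon_i\ge k-2+\varepsilon$. If
both are empty, then $\alpha=|B|\ge k$, because
$N(F_1\cup F_2)\subseteq B\cup\{a\}$ and $F_1\cup F_2$ is rich. This
proves Claim 3.

\vs
Now suppose that $F_1\cap F_2\ne\emptyset$. We show that
$\beta\ge k+1-\varepsilon$.

{\em Case 1.} $\cY(Z)\ne\emptyset$ for some cut component $Z$, say of
$G[F_j]$. Then $\varepsilon_i=1$. By Claim 2 all other terms of the sum
in $\beta$ are nonnegative. So (\ref{eq2}) gives
$\beta\ge|I|+d(Z)-w(Z)\ge k-\varepsilon_j=k+1-\varepsilon$.

{\em Case 2.} $\cY(Z)=\emptyset$ for every cut component $Z$. Then all
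terms of the sum are nonnegative. Choose components $Z_1$ of $G[F_1]$
and $Z_2$ of $G[F_2]$ that meet. We have
$$N(Z_1\cap Z_2)\subseteq I\cup(Z_1\cap S_2)\cup(Z_2\cap S_1),$$
so $|I|+|Z_1\cap S_2|+|Z_2\cap S_1|\ge k+1$ by richness. If $Z_i$ is
cut, then it contributes at least $|Z_i\cap S_j|-\varepsilon_i$ to
$\beta$, and otherwise $|Z_i\cap S_j|=0$. Again
$\beta\ge k+1-\varepsilon$.

Together with Claim 3 this yields $\alpha+\beta\ge2k-1$, which
contradicts (\ref{eq3}). \qed

\section{$(k+1)$-connected $k$-factor-critical graphs}

Let $G$ be $(k+1)$-connected and $k$-factor-critical. An edge $e$ is
{\em essential} if $G-e$ lacks at least one of these two properties.
Both kinds of essential edges will arise in Section 4.

\begin{lemma}\label{twowings}
Let $G$ be $(k+1)$-connected and $k$-factor-critical, and let $e=ax$ be
an essential edge whose ends have degree at least $k+2$. Then $e$ has a
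wing $F$ at $a$ and a wing $F'$ at $x$ such that $|F|+|F'|\ge n-k$.
\end{lemma}

\pf Call $S\subseteq V(G)$ a {\em witness} if either $|S|=k$ and
$G-e-S$ is disconnected, or $|S|>k$ and $C_o(G-e-S)>|S|-k$. Since $G-e$
is $k$-connected and $e$ is essential, a witness exists by Lemma
\ref{tutte}. No witness contains $a$ or $x$, for then $G-e-S=G-S$.
Choose a witness $S$ of minimum size, and let $A$ and $C$ be the
components of $G-e-S$ containing $a$ and $x$, respectively.

If $|S|=k$, then $G-S$ is connected, so $A$ and $C$ are distinct and
are the only components. Let $\cC:=\{A,C\}$ in this case. If $|S|>k$,
then $C_o(G-e-S)\ge|S|-k+2$, while $C_o(G-S)\le|S|-k$. Hence $A$ and
$C$ are distinct odd components, and equality holds in both
inequalities. Let $\cC$ be the set of odd components of $G-e-S$ in this
case. Either way $|\cC|=|S|-k+2$.

Put $F:=V(G)\setminus(S\cup A)$ and $\cO:=\cC\setminus\{A\}$. Then
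$(F,S,\cO)$ satisfies (W1) and (W2). The set $F$ misses $a$ and all its
neighbors other than $x$, so it is rich. To check (W3), let
$\emptyset\ne\cU\subseteq\cO$ and
$S':=N(\cU)\cap S=N(\cU)\setminus\{a\}$. We have $|N(\cU)|\ge|\cU|+k$,
by richness if $|S|=k$ and by Lemma \ref{surplus}(1) otherwise. Thus
$|S'|\ge|\cU|+k-1$, which is (W3) for $\cU=\cO$. Suppose that
$\cU\ne\cO$ and $|S'|=|\cU|+k-1$. Then $k\le|S'|<|S|$, and the members
of $\cU$ are $|S'|-k+1$ odd components of $G-e-S'$, none of which
contains $a$. So $S'$ is a smaller witness, a contradiction. Hence $F$
is a wing at $a$.

By symmetry $F':=V(G)\setminus(S\cup C)$ is a wing at $x$. Now
$|F\cup F'|=n-|S|$, and $F\cap F'$ contains the $|S|-k$ members of
$\cC\setminus\{A,C\}$. Therefore $|F|+|F'|\ge n-k$. \qed

\begin{thm}\label{cycle}
In a $(k+1)$-connected $k$-factor-critical graph, every cycle of
essential edges contains a vertex of degree $k+1$.
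\end{thm}

\pf Suppose that a cycle of $l$ essential edges has only vertices of
degree at least $k+2$. For each of its edges choose two wings by Lemma
\ref{twowings}. The sizes of these $2l$ wings add up to at least
$l(n-k)$.

Let $a$ be a vertex of the cycle. The two wings at $a$ both miss $a$
and all neighbors of $a$ except its two neighbors along the cycle. So
their union misses at least $k+1$ vertices, and is rich. By Theorem
\ref{disjoint} the two wings are disjoint, and their sizes add up to at
most $n-k-1$. Summing over $a$ gives $l(n-k)\le l(n-k-1)$, a
contradiction. \qed

\begin{cor}\label{count}
A minimal $k$-factor-critical graph that is $(k+1)$-connected has at
least $(kn+2)/(2k+1)$ vertices of degree $k+1$.
\end{cor}

\pf Let $m$ vertices have degree $k+1$, and let $h:=n-m$. We may assume
$h>0$. Every edge is essential, so by Theorem \ref{cycle} the $h$
vertices of larger degree induce a forest. They therefore send at least
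$(k+2)h-2(h-1)=kh+2$ edges to the other vertices. Hence
$k(n-m)+2\le(k+1)m$. \qed

\vs
For claw-free graphs the lower bound $(k-1)n/(2k)$ was obtained in
\cite{GLLZ}. The case $k=3$ of Corollary \ref{count} answers a question
in \cite{LLZ}: a 4-connected minimal 3-factor-critical graph has at
least $(3n+2)/7$ vertices of degree four.

The connectivity assumption cannot be dropped from Theorem \ref{cycle}
or Corollary \ref{count} (compare \cite{GWZ}). Take disjoint pairs of
vertices $L_0,\dots,L_m$ with $m\ge3$, join consecutive pairs
completely, and add an edge inside $L_0$ and an edge inside $L_m$. It
is easy to check that this graph is 2-factor-critical. It is minimal:
the two added edges have ends of degree three, and an edge between two
pairs is in every perfect matching once the other two vertices of these
pairs are deleted. But only four vertices have degree three. This leads
to the following question.

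\begin{prob}
For $k\ge3$, is there a constant $c_k>0$ such that every minimal
$k$-factor-critical graph has at least $c_kn$ vertices of degree $k+1$?
\end{prob}

\section{Minimum degree of minimal $k$-factor-critical graphs}

Let $G$ be almost $k$-factor-critical but not $(k+1)$-connected. A {\em
fragment} is a nonempty vertex set $Y$ with $|N(Y)|=k$ and
$Y\cup N(Y)\ne V(G)$. An {\em atom} is a fragment of minimum size. For
an atom $K$ we always write
$$T:=N(K),\qquad L:=V(G)\setminus(K\cup T).$$
Atoms have the following properties.
\begin{itemize}
\item[(A1)] $|L|\ge|K|$, since $L$ is also a fragment.
\item[(A2)] Every set of fewer than $|K|$ vertices is rich, since a
nonempty subset with at most $k$ neighbors would be a smaller fragment.
\item[(A3)] If $|K|\ge2$, then every $x\in T$ has at least two neighbors
in $K$. Indeed, if $a$ were the only one, then
$N(K\setminus\{a\})\subseteq(T\setminus\{x\})\cup\{a\}$, contrary to
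(A2).
\end{itemize}

An edge $e$ of a graph $G$ is {\em critical} if, for some set $X$ of
$k$ vertices, $G-X$ has a perfect matching but $G-e-X$ has none. So a
$k$-factor-critical graph is minimal exactly when all its edges are
critical. Let $N_e(Y)$ denote the neighborhood of $Y$ in $G-e$. A
nonempty set $Y$ is {\em $e$-deficient} if $|N_e(Y)|\le k$, or if $Y$
is the union of an odd family $\cU$ of $G-e$ and $|N_e(Y)|<|\cU|+k$.

\begin{lemma}\label{local}
Let $K$ be an atom of an almost $k$-factor-critical graph $G$ with
$|K|\ge2$, and let $e=ax$ be a critical edge with $a\in K$. Then there
is an $e$-deficient set $Y$ such that either\\
{\upshape(1)} $Y$ is a proper subset of $K$, or\\
{\upshape(2)} $x\in T$, $Y\subseteq T$, and $x$ is the only neighbor of
$a$ in $Y$.
\end{lemma}

\pf Assume that no proper subset of $K$ is $e$-deficient. Let $X$ be as
in the definition of a critical edge. By Tutte's theorem there is a set
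$S\supseteq X$ with $C_o(G-e-S)\ge|S|-k+2$, whereas
$C_o(G-S)\le|S|-k$. So $G-e-S$ has exactly $|S|-k+2$ odd components,
and $a$ and $x$ lie in two different ones, say $A$ and $C$. In this
proof ``component'' always refers to $G-e-S$.

The set $S$ meets $K$. Otherwise $C$ meets $K$, either because $x\in K$
or by (A3). Then $A\cap K$ is a proper subset of $K$ with
$N_e(A\cap K)\subseteq T$, so it is $e$-deficient, a contradiction.
Consequently no subset of $K\setminus S$ is $e$-deficient.

Let $s_K$, $s_T$ and $s_L$ be the numbers of vertices of $S$ in $K$,
$T$ and $L$. Let $o_K$ and $o_L$ be the numbers of odd components
contained in $K$ and in $L$, and let $t$ be the number of components
meeting $T$. Counting odd components gives
\begin{equation}\label{eq4}
|S|\le o_K+o_L+t+k-2.
\end{equation}
For a component $D$, put $p(D):=|D\cap T|$. These numbers add up to
$k-s_T$, and $t$ of them are positive. Hence, for distinct components
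$D$ and $D'$,
\begin{equation}\label{eq5}
\begin{gathered}
k-s_T\ge t,\qquad k-s_T-p(D)\ge t-1,\\
k-s_T-p(D)-p(D')\ge t-2.
\end{gathered}
\end{equation}
Consider the neighbors of $D\cap K$ and of $D\cap L$ in $G-e$. As
$D\cap K$ is not $e$-deficient and $G$ is $k$-connected,
\begin{align}
s_K+s_T+p(D)&\ge k+1&&\text{if $D$ meets $K$},\label{eq6}\\
s_L+s_T+p(D)&\ge k&&\text{if $D$ meets $L$}.\label{eq7}
\end{align}
By (\ref{eq5}) and (\ref{eq6}) with $D=A$, we have $s_K\ge t$. We also
have $s_L\ge t-1$. This follows from (\ref{eq5}) and (\ref{eq7}) if
$L\not\subseteq S$, and from $s_L=|L|\ge|K|\ge s_K$ otherwise.

If $o_K>0$, then the union of the odd components inside $K$ is not
$e$-deficient, so
\begin{equation}\label{eq8}
s_K+s_T\ge o_K+k.
\end{equation}
By (\ref{eq5}) it follows that $s_K\ge o_K+t$, whether or not $o_K>0$.
If $o_L>0$, then Lemma \ref{surplus}(2), applied to the odd components
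inside $L$, gives $s_L+s_T\ge o_L+k-1$. Then $|S|\ge o_K+o_L+t+k-1$,
contrary to (\ref{eq4}). So $o_L=0$. If $o_K>0$, then (\ref{eq8}) and
$s_L\ge t-1$ again contradict (\ref{eq4}). Hence $o_K=o_L=0$ and
$|S|\le t+k-2$.

Suppose that a component $D\ne A$ meets $K\cup L$. We find distinct
components $D_1$ and $D_2$ such that the inequality in (\ref{eq6})
holds for $D_1$ and the inequality in (\ref{eq7}) holds for $D_2$. If
$D$ meets $L$, take $D_1=A$ and $D_2=D$. If $D$ meets $K$ and
$L\subseteq S$, the same choice works, since then $s_L\ge s_K$. If $D$
meets $K$ and $L\not\subseteq S$, let $D_2$ be any component meeting
$L$, and choose $D_1\in\{A,D\}$ different from $D_2$. Adding the two
inequalities and using (\ref{eq5}), we get
$$|S|\ge2k+1-s_T-p(D_1)-p(D_2)\ge t+k-1,$$
a contradiction.

So every component other than $A$ lies in $T$, and in particular
$x\in T$. Let $Y$ be the union of the $|S|-k+1$ odd components other
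than $A$. Since $N_e(Y)\subseteq S$, the set $Y$ is $e$-deficient, and
it satisfies (2). \qed

\vs
We now keep only the atom and its neighborhood, and make the
neighborhood complete. For $k=2$ this is the familiar splitting of a
bicritical graph along a 2-vertex cut \cite{LP}, which is also used in
\cite{GWZ}.

\begin{lemma}\label{atomcycle}
Let $K$ be an atom of a $k$-factor-critical graph $G$. Then every cycle
of critical edges in $G[K]$ contains a vertex of degree $k+1$ in $G$.
\end{lemma}

\pf Since $G-T$ has a perfect matching, $|K|$ is even. Let $H$ be
obtained from $G[K\cup T]$ by adding all missing edges inside $T$.
Every vertex of $K$ has the same neighbors in $H$ as in $G$. For
$S\subseteq V(H)$, at most one component of $H-S$ meets $T$. The other
components lie in $K$ and are components of $G-S$.

Suppose that $|S|\le k$ and $H-S$ is disconnected. Then some component
$Y$ lies in $K$, and $Y=K$ by (A2). But then $T\subseteq S$ and $Y$ is
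the only component, a contradiction. So $H$ is $(k+1)$-connected. For
$|S|\ge k$ we have $C_o(H-S)\le C_o(G-S)+1\le|S|-k+1$. As
$|V(H)|\equiv k\pmod2$, parity improves this bound to $|S|-k$. So $H$
is $k$-factor-critical by Lemma \ref{tutte}.

Let $e$ be a critical edge of $G$ with both ends in $K$. By Lemma
\ref{local}, some proper subset $Y$ of $K$ is $e$-deficient. The set
$S:=N_e(Y)$ is also the neighborhood of $Y$ in $H-e$. If $|S|\le k$,
then $S$ separates $H-e$, because $Y$ misses at least $k+1$ vertices of
$H$. If $|S|>k$, then $Y$ is the union of an odd family $\cU$ of $H-e$
with $C_o(H-e-S)\ge|\cU|>|S|-k$. In both cases $e$ is essential in $H$.
The lemma now follows from Theorem \ref{cycle} applied to $H$. \qed

\vs
Theorem \ref{cycle} and Lemma \ref{atomcycle} together give our main
theorem.

\begin{thm}\label{main}
Every minimal $k$-factor-critical graph has minimum degree $k+1$.
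\end{thm}

\pf Let $G$ be such a graph. By Lemma \ref{tutte},
$\delta(G)\ge k+1$. Suppose that $\delta(G)\ge k+2$. If $G$ is
$(k+1)$-connected, then all its edges are essential, and any cycle of
$G$ contradicts Theorem \ref{cycle}. Otherwise let $K$ be an atom. Each
vertex of $K$ has at most $k$ neighbors outside $K$, hence at least two
in $K$. So $G[K]$ contains a cycle. All its edges are critical, which
contradicts Lemma \ref{atomcycle}. \qed

\section{Minimum degree of minimal $q$-extendable graphs}

We need two known results. The first is due to Lou (together with
Plummer's bound $\delta\ge q+1$), and the second to Lou and Yu.

\begin{lemma}\cite{L,P}\label{bip}
Every minimal $q$-extendable bipartite graph has minimum degree $q+1$.
\end{lemma}

\begin{lemma}\cite{LY}\label{conn}
A $q$-extendable graph on at most $4q$ vertices is bipartite or
$2q$-connected.
\end{lemma}

A non-bipartite $q$-extendable graph on $4q$ vertices need not be
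$2q$-factor-critical, so Theorem \ref{main} does not apply directly.
The next lemma is the substitute.

\begin{lemma}\label{almost}
Let $G$ be $q$-extendable with $n\le4q$ and $\delta(G)\ge2q+2$. Then
$G$ is almost $2q$-factor-critical.
\end{lemma}

\pf Since $\delta(G)>n/2$, the graph is not bipartite, and so it is
$2q$-connected by Lemma \ref{conn}. It remains to verify (\ref{eq1})
with $k=2q$ for sets of at least $2q+1$ vertices.

Let $r:=n/2-q+1$, so that $r\le q+1$. The {\em weight} of an odd family
is the sum of $(|Y|+1)/2$ over its members $Y$. An odd family with $c$
members and weight at least $r$ can be {\em trimmed} to one with
$\min\{c,r\}$ members and weight $r$. To do so, delete two vertices at
a time from members of size at least three, and discard members only
when all of them are single vertices.

An {\em obstruction} is an odd family of weight $r$ with at least three
members. If it has $c$ members, then the set $S$ of vertices outside
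them, its {\em complement}, has $n-(2r-c)=2q+c-2$ vertices. The graph
$G[S]$ has no matching with $q$ edges, since such a matching would
leave only $c-2$ vertices of $S$ to be matched with the $c$ odd sets.

Suppose that (\ref{eq1}) fails for a set $S_0$ with $|S_0|\ge2q+1$.
Then $C_o(G-S_0)\ge|S_0|-2q+2\ge3$, so $n\ge2q+4$ and $r\ge3$. Add the
even components of $G-S_0$ to one of the odd ones. This gives an odd
family of weight at least $r$, which can be trimmed to an obstruction.
Let $c$ be the largest number of members of an obstruction.

If $c=r$, then an obstruction with $c$ members consists of $r$ single
vertices. Its complement induces a graph with at least $2q$ vertices
and minimum degree at least $2q+2-r>q$. Such a graph has a matching
with $q$ edges, for otherwise two vertices missed by a maximum matching
send at least three edges to one matching edge, and the matching can be
enlarged. This contradiction shows that $c<r$.

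By trimming, every odd family of weight at least $r$ therefore has at
most $c$ members. If it has exactly $c$, then each member induces a
connected subgraph. Indeed, a disconnected member splits into an odd
part and a nonempty even part with no edge between them. Deleting one
vertex from the even part would give an odd family of the same weight
with $c+1$ members.

We claim that for the complement $S$ of any obstruction with $c$
members, $G[S]$ has exactly $c$ components, all odd. Every matching of
$G[S]$ misses at least $c$ vertices. So by the Tutte--Berge formula
there is $R\subseteq S$ with $C_o(G[S]-R)\ge|R|+c$. Adding the even
components to an odd one, we partition $S\setminus R$ into an odd
family with at least $|R|+c$ members and weight at least
$(|S|+c)/2=q+c-1>r$. By the previous paragraph $R=\emptyset$, there are
exactly $c$ members, and they are connected. This proves the claim.

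Fix an obstruction $\cW$ with $c$ members, with union $W$ and
complement $S$. Two vertices in different members of $\cW$ have a
common neighbor $y$, because $\delta(G)>n/2$, and necessarily $y\in S$.
Since $|W|=2r-c<2q$, the vertex $y$ has a neighbor in $S$, so its
component in $G[S]$ has at least three vertices. The components of
$G[S]$ form an odd family of weight greater than $r$. Trim it to an
obstruction with $c$ members, deleting $y$ in the first step. The
complement of the new obstruction is $W\cup Y$, where
$y\in Y\subseteq S$.

Each component of $G[S]$ has at most $|S|-(c-1)=2q-1$ vertices, so
every vertex of $Y$ has a neighbor in $W$. The $c$ members of $\cW$ are
connected, and $y$ joins two of them. Hence $G[W\cup Y]$ has at most
$c-1$ components, contrary to the claim. \qed

\begin{lemma}\label{onewing}
Let $G$ be almost $k$-factor-critical with $\delta(G)\ge k+2$. Let
$e=uv$ be an edge and $Y$ a rich $e$-deficient set with $u\notin Y$.
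Then $e$ has a wing $F\subseteq Y$ at $u$ with $|F|\ge3$.
\end{lemma}

\pf Let $F\subseteq Y$ be an $e$-deficient set that is minimal under
inclusion, and let $S:=N_e(F)$. Since $u\notin F$, the edge $e$ does
not lie in $G[F]$. If $|S|\le k$, then $G[F]$ is connected by
minimality, and we put $\cO:=\{F\}$. Otherwise $F$ is the union of an
odd family $\cO$ with $|S|<|\cO|+k$. Replacing a member by one of its
odd components does not enlarge the neighborhood. So by minimality the
members of $\cO$ are the components of $G[F]$.

In both cases richness and Lemma \ref{surplus}(1) give
$|N(F)|\ge|\cO|+k>|S|$. Hence $N(F)=S\cup\{u\}$ with $u\notin S$, the
vertex $v$ is the only neighbor of $u$ in $F$, and $|S|=|\cO|+k-1$.
This proves (W1) and (W2). Condition (W3) is clear for $\cU=\cO$. For a
proper subfamily $\cU$ it holds because $\bigcup\cU$ is not
$e$-deficient.

If $F=\{v\}$, then $v$ has degree $k+1$. If $F=\{v,y\}$, then $y$ has
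degree at most $k+1$, whether $|\cO|=1$ or $|\cO|=2$. So $|F|\ge3$.
\qed

\begin{lemma}\label{dense}
Let $G$ be almost $k$-factor-critical with $n\le2k$ and
$\delta(G)\ge k+2$. Then some edge of $G$ is not critical.
\end{lemma}

\pf Suppose that all edges are critical. If $G$ is $(k+1)$-connected,
then (\ref{eq1}) also holds for $|S|=k$. So $G$ is a minimal
$k$-factor-critical graph, contrary to Theorem \ref{main}. Hence $G$
has an atom $K$. Put $h:=|K|$. Then $h\ge3$ by the degree condition,
and $2h\le n-k\le k$ by (A1).

Let $\nu$ be the number of nonadjacent pairs in $K\times T$. A vertex
of $K$ has at least $k+2-(h-1)$ neighbors in $T$, and so at most $h-3$
non-neighbors in $T$. Thus $\nu\le h(h-3)$.

Consider an edge $ax$ with $a\in K$ and $x\in T$. The set $Y$ given by
Lemma \ref{local} has fewer than $h$ vertices in either case of that
lemma, so it is rich by (A2). By Lemma \ref{onewing}, the edge has a
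wing $F\subseteq T$ at $a$ or a wing $F\subseteq K$ at $x$, with
$|F|\ge3$. Fix one such wing for every edge between $K$ and $T$, and
count these edges according to where their wings are attached.

First let $a\in K$. The union of two wings at $a$ has at most
$(h-3)+2<h$ vertices, so it is rich. By Theorem \ref{disjoint} the
wings at $a$ are pairwise disjoint. Each contains at least two
non-neighbors of $a$ in $T$. So at most $\nu/2$ edges have their wing
at a vertex of $K$.

Next let $x\in T$ have at least three neighbors in $K$. The union of
two wings at $x$ contains only two of these neighbors. It is therefore
a proper subset of $K$, and so it is rich. As before, at most $\nu/2$
edges have their wing at such a vertex.

Each remaining vertex of $T$ has at least $h-2$ non-neighbors in $K$.
So there are at most $\nu/(h-2)<h$ of them, and they send at most $2h$
edges to $K$.

There are $kh-\nu$ edges between $K$ and $T$, so $kh-\nu\le\nu+2h$.
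This gives $k\le2(h-3)+2<2h$, a contradiction. \qed

\vs
We can now prove the conjecture of Lou and Yu.

\begin{thm}\label{louyu}
Let $G$ be a minimal $q$-extendable graph on at most $4q$ vertices.
Then $\delta(G)=q+1$ if $G$ is bipartite, and
$\delta(G)\in\{2q,2q+1\}$ otherwise.
\end{thm}

\pf By Lemmas \ref{bip} and \ref{conn}, it suffices to exclude
$\delta(G)\ge2q+2$. Suppose that this inequality holds, and let
$k:=2q$. By Lemma \ref{almost}, $G$ is almost $k$-factor-critical. By
Lemma \ref{dense}, it has an edge $e$ that is not critical. The graph
$G-e$ has even order and minimum degree greater than $n/2$, so it is
connected and has a perfect matching.

Let $M$ be a matching of $G-e$ with $q$ edges, and let $X$ be the set
of the $k$ vertices that it covers. Since $G$ is $q$-extendable, $G-X$
has a perfect matching. Since $e$ is not critical, $G-e-X$ has one too.
Hence $G-e$ is $q$-extendable, which contradicts the minimality of $G$.
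\qed

\end{document}
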